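\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$(P,Q)$ complex hypercontractivity on the cube and on spheres]{$(P,Q)$ complex hypercontractivity on the Hamming cube and on low-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P,Q$ be increasing functions such that $F=Q\circ P^{-1}$ is affine, or $F''>0$ and $F'/F''$ is concave. Ivanisvili and Kalantzopoulos characterized the Gaussian inequality
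\[
Q^{-1}(\E\, Q(|T_zf|))\le P^{-1}(\E\, P(|f|)),\qquad z\in\C,
\]
by a pointwise condition on $P$, $Q$ and $z$, under a growth assumption. We prove that the same condition characterizes the inequality on the Hamming cube, and we deduce the Gaussian inequality with no growth assumption. The condition also characterizes the inequality for the Poisson semigroup on products of circles and of two-dimensional spheres. For powers we obtain a short proof of Weissler's conjecture and sharp complex hypercontractivity on the circle. Finally, we show that the hypothesis on $F$ can be omitted exactly when $\Re z=0$ or $|z|=1$. The main step is the construction of a subsolution of the wave equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mu)$ be one of the four probability spaces
\begin{equation}\label{spaces}
(\R,\gamma),\qquad (\Sp^0,\sigma),\qquad (\Sp^1,\sigma),\qquad (\Sp^2,\sigma),
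\end{equation}
where $\gamma$ is the standard Gaussian measure and $\sigma$ is the uniform measure on the unit sphere $\Sp^{n-1}\subset\R^n$. A complex-valued polynomial on $\Omega$ is a finite sum $f=\sum_\ell f_\ell$, where $f_\ell$ is a multiple of the probabilists' Hermite polynomial $H_\ell$ in the first case, and a spherical harmonic of degree $\ell$ in the other three. For $z\in\C$, $|z|\le1$, put
\[
T_zf=\sum_\ell z^\ell f_\ell .
\]
On $\Omega^k$ we let $T_z$ act in each of the $k$ variables, and we write $\E$ and $\|\cdot\|_p$ for the integral and the norms with respect to the product measure. Thus $T_z$ is the Mehler transform on $\R^k$. On the Hamming cube $(\Sp^0)^k=\{-1,1\}^k$ and on the circle it is given, respectively, by
\[
T_zf(\xi)=\sum_{S\subset\{1,\dots,k\}}z^{|S|}\widehat f(S)\prod_{j\in S}\xi_j,
\qquad
T_zf(e^{i\theta})=\sum_{m\in\mathbb Z}z^{|m|}\widehat f(m)e^{im\theta}.
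\]

Call a nonnegative $P\in C([0,\infty))\cap C^2((0,\infty))$ \emph{admissible} if $P'>0$ on $(0,\infty)$, and set $M_P(f)=P^{-1}(\E P(|f|))$, with $P^{-1}(\infty)=\infty$. For admissible $P$ and $Q$ we study the inequality
\begin{equation}\label{global}
M_Q(T_zf)\le M_P(f).
\end{equation}
Throughout the paper
\[
K(t)=\frac{tP''(t)}{P'(t)},\qquad L(t)=\frac{tQ''(t)}{Q'(t)},\qquad F=Q\circ P^{-1},\qquad J=P((0,\infty)).
\]

In Gauss space, for $P(t)=t^p$ and $Q(t)=t^q$, inequality \eqref{global} is the hypercontractivity of Bonami, Nelson and Gross \cite{Bo,Ne,Gr} when $z$ is real. The complex case is the work of Beckner, Weissler, Epperson, Lieb and Janson \cite{Be75,We79,Ep,Li,Ja97}. Hariya \cite{Ha} treated more general $P$ and $Q$ for real $z$, and for complex $z$ the following is known.

\begin{thmA}[Ivanisvili--Kalantzopoulos \cite{IK}]
Let $P,Q$ be admissible and $|z|\le1$. Suppose that $|P''(t)|$ and $|F''(t)|$ are less than $\exp(\log^N(t+N))$ for some $N$ and all large $t$, and that
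\begin{equation}\label{concave}
F''\equiv0\ \text{ on } J,\qquad\text{or}\qquad F''>0\ \text{ and }\ F'/F''\ \text{ is concave on } J.
\end{equation}
If the local condition
\begin{equation}\label{local}
\big|K(t)-1-z^2(L(t)-1)\big|\le K(t)+1-|z|^2(L(t)+1),\qquad t>0,
\end{equation}
is satisfied, then \eqref{global} holds for all polynomials on the Gauss space $\R^k$.
\end{thmA}

The same paper proves the converse for $P,Q\in C^3$. Its sequel \cite{IK2} treats several functions, again in Gauss space and with assumptions of the same type.

The corresponding statement on the Hamming cube is stronger, since it yields the Gaussian one by the central limit theorem. For $k=1$ it is the \emph{two-point inequality}
\begin{equation}\label{twopoint}
\frac{Q(|a+zb|)+Q(|a-zb|)}2\le F\left(\frac{P(|a+b|)+P(|a-b|)}2\right),\qquad a,b\in\C .
\end{equation}
In \cite[Section 3]{IK} this inequality serves only as a heuristic guide. Even for powers it was a conjecture of Weissler from 1979, whose last case was settled in 2026.

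\begin{thmB}[Weissler \cite{We79}, Ivanisvili--Nazarov \cite{IN}, Huang--Ivanisvili \cite{HI}]
Let $1\le p\le q<\infty$. Then $\|T_zf\|_q\le\|f\|_p$ for all $f:\{-1,1\}^k\to\C$ if and only if
\begin{equation}\label{weissler}
|p-2-z^2(q-2)|\le p-|z|^2q .
\end{equation}
\end{thmB}

Weissler's paper left out the range $2<p\le q<3$ and its dual. The diagonal $p=q$ was settled in \cite{IN} and the rest in \cite{HI}. These proofs rest on computations specific to powers. The range $p>q$, which lies outside \eqref{concave}, is studied by Wu \cite{Wu}.

Our main result contains both Theorem A and Theorem B.

\begin{theorem}\label{main}
Let $P,Q$ be admissible, let $|z|\le1$, and assume \eqref{concave}. If the local condition \eqref{local} is satisfied, then
\[
Q^{-1}\big(\E\,Q(|T_zf|)\big)\le P^{-1}\big(\E\,P(|f|)\big)
\]
for each of the four spaces $\Omega$ in \eqref{spaces}, every $k\ge1$, and every polynomial $f:\Omega^k\to\C$. In particular, \eqref{local} implies the two-point inequality \eqref{twopoint}.

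Conversely, if \eqref{global} holds for all polynomials on one of $\Sp^0$, $\Sp^1$, $\Sp^2$, then \eqref{local} is satisfied. The same is true for $(\R,\gamma)$ if $P(t)\le Ce^{Ct^2}$ for some $C$.
\end{theorem}

The growth assumption of Theorem A has disappeared, and it is natural to ask whether \eqref{concave} can be removed as well. The answer depends on $z$.

\begin{theorem}\label{sharp}
Let $|z|\le1$.
\begin{itemize}
\item[(a)] If $\Re z=0$ or $|z|=1$, then Theorem \ref{main} holds for all admissible $P,Q$, without the assumption \eqref{concave}.
\item[(b)] For every other $z$ there are admissible $P,Q\in C^\infty((0,\infty))$ with $P''>0$ and $F''>0$ which satisfy \eqref{local} and the growth assumption of Theorem A, and for which \eqref{global} fails on each of the four spaces \eqref{spaces}.
\end{itemize}
\end{theorem}

The proof of Theorem A in \cite{IK} follows a heat flow (see also \cite{Ja97,IV}). We use the wave operator instead. If $f$ is a harmonic polynomial on $\R^n$, we show that, after a regularization,
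\begin{equation}\label{Gdef}
G(u,x)=F\left(\int_{O(n)}P\big(|f(Ru+zx)|\big)\,dR\right),\qquad u,x\in\R^n,
\end{equation}
satisfies $\Delta_uG\ge\Delta_xG$. Here $dR$ is the Haar probability measure. The averages of $G$ over $\{0\}\times\Sp^{n-1}$ and over $\Sp^{n-1}\times\{0\}$ are $\E Q(|T_zf|)$ and $F(\E P(|f|))$. A one-sided form of \'Asgeirsson's mean value theorem \cite{As}, which we prove for $n\le3$, compares the two.

Several ingredients come from earlier work. From \cite{IK} we take the regularization, the reformulation of \eqref{local} as the positivity of a quadratic form, the use of \eqref{concave} through Jensen's inequality, and the test functions for the converse. The passage from the cube to Gauss space is Beckner's \cite{Be75}. We also use that a class of subsolutions is closed under certain operations, a theme developed for the heat equation by Bennett and Bez \cite{BB}.

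\begin{remark}
The restriction $n\le3$ enters only through Lemma \ref{meanvalue}. We do not know whether Theorem \ref{main} holds on $\Sp^{n-1}$ for $n\ge4$.
\end{remark}

\section{Applications}

\subsection{Weissler's conjecture and the Poisson semigroup}
Let $P(t)=t^p$ and $Q(t)=t^q$ with $1\le p\le q<\infty$. Then $F(y)=y^{q/p}$ satisfies \eqref{concave}, and \eqref{local} is \eqref{weissler}. The case $\Omega=\Sp^0$ of Theorem \ref{main} is therefore Theorem B, and our proof treats all exponents at once. The other two spheres give the following.

\begin{corollary}\label{poisson}
Let $1\le p\le q<\infty$ and $|z|\le1$. On $(\Sp^1)^k$ and on $(\Sp^2)^k$ we have $\|T_zf\|_q\le\|f\|_p$ for all polynomials $f$ if and only if \eqref{weissler} holds.
\end{corollary}

For real $z$, hypercontractivity of the Poisson semigroup on spheres is due to Weissler, Janson and Beckner \cite{We80,Ja83,Be92}. To our knowledge the complex case is new.

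\subsection{A Babenko--Beckner inequality on the circle}
Let $1<p\le2$. The choice $q=p/(p-1)$, $z=i\sqrt{p-1}$ satisfies \eqref{weissler}. Hence every trigonometric polynomial obeys
\begin{equation}\label{BB}
\Big\|\sum_m\big(i\sqrt{p-1}\big)^{|m|}\widehat f(m)e^{im\theta}\Big\|_{p/(p-1)}\le\|f\|_p .
\end{equation}
Suppose that $\|f\|_2=1$, and write $\mathrm{Ent}(|f|^2)=\E|f|^2\log|f|^2$. For $p=2-s$ the logarithms of the left and right sides of \eqref{BB} are, up to $o(s)$,
\[
\frac s4\,\mathrm{Ent}(|T_if|^2)-\frac s2\sum_m|m||\widehat f(m)|^2
\qquad\text{and}\qquad
-\frac s4\,\mathrm{Ent}(|f|^2).
\]
Letting $s\to0^+$ we obtain an uncertainty principle.

\begin{corollary}
For every trigonometric polynomial $f$ with $\|f\|_2=1$,
\[
\mathrm{Ent}(|f|^2)+\mathrm{Ent}(|T_if|^2)\le2\sum_m|m||\widehat f(m)|^2 .
\]
\end{corollary}

Both entropies are nonnegative. Without the second one, this is Weissler's sharp logarithmic Sobolev inequality on the circle \cite{We80}.

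\subsection{Hariya's inequality and its converse}

\begin{corollary}\label{hariya}
Let $P$ be admissible with $P''>0$, let $0<r<1$, and put $Q(t)=\int_0^tP'(s)^{1/r^2}ds$. If $P'/P''$ is concave, then \eqref{global} holds with $z=r$ on every cube $\{-1,1\}^k$, and on all the other spaces $\Omega^k$. Conversely, if $P\in C^4((0,\infty))$ and \eqref{global} holds with $z=r$ on every cube, then $P'/P''$ is concave.
\end{corollary}

\begin{proof}
Here $K=r^2L>0$, so \eqref{local} reads $1-r^2\le1-r^2$. Put $\rho=P'/P''$ and $c=r^2/(1-r^2)$. From $F'(P)=(P')^{1/c}$ we get $F''>0$ and
\[
(F'/F'')(P(t))=cP'(t)\rho(t).
\]
If $\rho$ is concave, the right derivative of the continuous function $F'/F''$ at $P(t)$ is $c(1+\rho_+'(t))$, which is nonincreasing. So \eqref{concave} holds and Theorem \ref{main} applies. The converse is proved in Section \ref{converse}.
\end{proof}

In Gauss space the first assertion is Hariya's theorem \cite{Ha}. It includes $P(t)=e^t$, which the growth assumption of Theorem A excludes.

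\subsection{An example beyond powers}
Let $P(t)=t^2+t^4$ and $Q=P^2$, so that $F(y)=y^2$. With $s=t^2$,
\[
K=\frac{1+6s}{1+2s}\in(1,3),\qquad \frac LK=1+\frac{2(1+2s)^2}{(1+s)(1+6s)}\le3 .
\]
If $z$ is real and $z^2<1/3$, then \eqref{local} is strict, uniformly in $t$. By Theorem \ref{main}, on every cube
\[
\big\||T_zf|^2+|T_zf|^4\big\|_2\le\big\||f|^2+|f|^4\big\|_1
\]
for all $z$ in a complex neighborhood of the interval $(-1/\sqrt3,1/\sqrt3)$.

This cannot be obtained by comparison with powers. The bounds $\|\cdot\|_p\le M_P$ and $M_Q\le\|\cdot\|_q$ force $p\le2$ and $q\ge8$, as one sees by scaling $f$ to $0$ and to $\infty$. Theorem B then gives only $|z|\le1/\sqrt7$.

\section{The construction of $G(u,x)$}

We first explain \eqref{Gdef} in the case of the two-point inequality. In this section we ignore the singularity of $P(|\cdot|)$ at the origin. The complete proof is in Section \ref{proof}.

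Fix $a,b\in\C$ and put
\[
V(u,x)=P(|a+b(u+zx)|),\qquad (u,x)\in\R^2 .
\]
Inequality \eqref{twopoint} involves the values of $V$ at $(\pm1,0)$ and $(0,\pm1)$. These points are the vertices of a square whose sides are characteristics of $\Box=\partial_u^2-\partial_x^2$. For any $G\in C^2(\R^2)$, integration of $\partial_s\partial_t\big[G(\frac{s+t}2,\frac{s-t}2)\big]$ over $[-1,1]^2$ gives d'Alembert's identity
\begin{equation}\label{dalembert}
G(1,0)+G(-1,0)-G(0,1)-G(0,-1)=\frac12\iint_{|u|+|x|\le1}\Box G\,du\,dx .
\end{equation}
The local condition says that $F'(V)V_{uu}\ge(F(V))_{xx}$, that is,
\begin{equation}\label{waveineq}
\Box V\ge\frac{F''(V)}{F'(V)}V_x^2 .
\end{equation}
If $P=Q$, then \eqref{dalembert} with $G=V$ already proves \eqref{twopoint}.

In general $F(V)$ is a subsolution too. However, \eqref{dalembert} applied to it produces the average of $F(V(\pm1,0))$, whereas we need the average inside $F$. So we symmetrize in $u$ before applying $F$:
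\[
W(u,x)=\frac{V(u,x)+V(-u,x)}2,\qquad G=F(W).
\]
By \eqref{concave} the right side of \eqref{waveineq} is a convex function of $(V,V_x)$. Hence $W$ also satisfies \eqref{waveineq}, and therefore $\Box G\ge F''(W)W_u^2\ge0$. Since
\[
G(0,\pm1)=Q(|a\pm zb|),\qquad G(\pm1,0)=F\left(\frac{P(|a+b|)+P(|a-b|)}2\right),
\]
identity \eqref{dalembert} gives \eqref{twopoint}. On $\Sp^{n-1}$ the reflection $u\mapsto-u$ is replaced by the group $O(n)$, and this leads to \eqref{Gdef}.

\section{The proof of Theorem \ref{main}}\label{proof}

Put $\psi=F''/F'$ on $J$. Since $Q'=F'(P)P'$, we have $F'>0$ and
\begin{equation}\label{LK}
L(t)-K(t)=tP'(t)\,\psi(P(t)).
\end{equation}
The function $F$ is continuous on $P([0,\infty))$. When $\E P(|f|)$ is finite, \eqref{global} is equivalent to
\[
\E Q(|T_zf|)\le F(\E P(|f|)).
\]
The symbols $D$ and $D^2$ denote real differentials.

\subsection{The local condition}

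\begin{lemma}\label{hessian}
Condition \eqref{local} holds if and only if
\begin{equation}\label{form}
\D_t(w):=(K(t)-1)(\Re w)^2-(L(t)-1)(\Re (zw))^2+(1-|z|^2)|w|^2\ge0
\end{equation}
for all $t>0$ and $w\in\C$. In that case, for every $\lambda>0$, the function $U(\zeta)=P(\sqrt{|\zeta|^2+\lambda})$ belongs to $C^2(\C;J)$ and satisfies, for all $\zeta$ and $b$,
\begin{equation}\label{Ucond}
D^2U(\zeta)[b,b]-D^2U(\zeta)[zb,zb]\ge\psi(U(\zeta))\,\big(DU(\zeta)[zb]\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $2(\Re w)^2=|w|^2+\Re (w^2)$,
\[
2\D_t(w)=\big(K+1-|z|^2(L+1)\big)|w|^2+\Re\big((K-1-z^2(L-1))w^2\big).
\]
Minimizing over the argument of $w$ gives the first assertion.

Now let $t=\sqrt{|\zeta|^2+\lambda}$ and $w=\bar\zeta b/t$, so that $|w|\le|b|$. We have $Dt[b]=\Re w$ and $D^2t[b,b]=(|b|^2-(\Re w)^2)/t$. Since $U=P(t)$ and $F\circ U=Q(t)$, it follows that
\begin{align}
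D^2U[b,b]&=\frac{P'(t)}t\Big((K(t)-1)(\Re w)^2+|b|^2\Big),\label{HessU}\\
D^2(F\circ U)[zb,zb]&=\frac{Q'(t)}t\Big((L(t)-1)(\Re (zw))^2+|z|^2|b|^2\Big).\nonumber
\end{align}
Using $F'(U)P'(t)=Q'(t)$ we obtain
\[
F'(U)D^2U[b,b]-D^2(F\circ U)[zb,zb]=\frac{Q'(t)}t\Big(\D_t(w)+(1-|z|^2)(|b|^2-|w|^2)\Big)\ge0 .
\]
Expanding $D^2(F\circ U)$ by the chain rule and dividing by $F'(U)$ gives \eqref{Ucond}.
\end{proof}

\subsection{A mean value inequality}
From now on $\Box=\Delta_u-\Delta_x$ acts on functions of $(u,x)\in\R^n\times\R^n$. \'Asgeirsson's theorem \cite{As} says that the two integrals in the next lemma are equal when $\Box G=0$.

\begin{lemma}\label{meanvalue}
Let $n\in\{1,2,3\}$, and let $G\in C^2(\R^n\times\R^n)$ satisfy $\Box G\ge0$. Then
\[
\int_{\Sp^{n-1}}G(0,\xi)\,d\sigma(\xi)\le\int_{\Sp^{n-1}}G(\xi,0)\,d\sigma(\xi).
\]
\end{lemma}

\begin{proof}
For $n=1$ this follows from \eqref{dalembert}. For $n=2,3$ define positive, compactly supported measures $\nu_n$ on $\R^n\times\R^n$ by
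\begin{align*}
\int\Phi\,d\nu_2&=\frac14\int_0^1\int_{\Sp^3}\Phi\big(\sqrt s\,\omega',\sqrt{1-s}\,\omega''\big)\,d\sigma(\omega)\,ds,\\
\int\Phi\,d\nu_3&=\int_0^1s(1-s)\int_{\Sp^2}\int_{\Sp^2}\Phi\big(s\xi,(1-s)\eta\big)\,d\sigma(\xi)\,d\sigma(\eta)\,ds ,
\end{align*}
where $\omega=(\omega',\omega'')\in\R^2\times\R^2$. It suffices to prove that every $G\in C^2$ satisfies
\begin{equation}\label{identity}
\int_{\Sp^{n-1}}\big(G(\xi,0)-G(0,\xi)\big)\,d\sigma(\xi)=\int\Box G\,d\nu_n .
\end{equation}
On a compact set, $G$ is a $C^2$ limit of trigonometric polynomials: cut it off, periodize, and take Fej\'er means. So we may assume that $G=e^{i(\alpha\cdot u+\beta\cdot x)}$. Put $a=|\alpha|$ and $b=|\beta|$. Then $\Box G=(b^2-a^2)G$.

Recall that for $\alpha\in\R^m$
\[
\int_{\Sp^{m-1}}e^{i\alpha\cdot\xi}\,d\sigma(\xi)=\phi_m(|\alpha|^2),\qquad
\phi_m(t)=\sum_{j\ge0}\frac{\Gamma(m/2)}{j!\,\Gamma(j+m/2)}\Big(-\frac t4\Big)^j .
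\]
Thus the left side of \eqref{identity} is $\phi_n(a^2)-\phi_n(b^2)$. The series shows that $\phi_2'=-\phi_4/4$ and $\phi_3(a^2)=\sin a/a$. For $n=2$ the right side of \eqref{identity} is
\[
\frac{b^2-a^2}4\int_0^1\phi_4\big(sa^2+(1-s)b^2\big)\,ds=\phi_2(a^2)-\phi_2(b^2).
\]
For $n=3$ put $y(s)=\sin(as)/a$ and $v(s)=\sin(b(1-s))/b$, understood as limits if $a$ or $b$ vanishes. The right side of \eqref{identity} is then
\[
(b^2-a^2)\int_0^1yv\,ds=\big[y'v-yv'\big]_0^1=\frac{\sin a}a-\frac{\sin b}b .\qedhere
\]
\end{proof}

Let $\mathcal S$ be the class of all $V\in C^2(\R^n\times\R^n;J)$ such that
\[
\Box V\ge\psi(V)\,|\nabla_xV|^2 .
\]

\begin{lemma}\label{nonlinear}
Assume \eqref{concave}.
\begin{itemize}
\item[(i)] Let $V_\omega\in\mathcal S$ be indexed by a compact space with a probability measure $d\omega$. Suppose that $V_\omega$ and its derivatives of order at most two are continuous in $(\omega,u,x)$. Then $\int V_\omega\,d\omega\in\mathcal S$.
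\item[(ii)] If $n\le3$ and $V\in\mathcal S$, then
\[
\int_{\Sp^{n-1}}F(V(0,\xi))\,d\sigma(\xi)\le F\left(\int_{\Sp^{n-1}}V(\xi,0)\,d\sigma(\xi)\right).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $W=\int V_\omega\,d\omega$. The claim is clear if $\psi\equiv0$. Otherwise $h=1/\psi$ is positive and concave, and the inequalities of Cauchy--Schwarz and Jensen give
\[
|\nabla_xW|^2\le\int h(V_\omega)\,d\omega\int\frac{|\nabla_xV_\omega|^2}{h(V_\omega)}\,d\omega\le h(W)\,\Box W .
\]

(ii) For each $R\in O(n)$ the function $V(Ru,x)$ belongs to $\mathcal S$. By (i), so does
\[
W(u,x)=\int_{O(n)}V(Ru,x)\,dR .
\]
Therefore $G=F(W)$ satisfies
\[
\Box G=F'(W)\big(\Box W-\psi(W)|\nabla_xW|^2\big)+F''(W)|\nabla_uW|^2\ge0 .
\]
For every $\xi\in\Sp^{n-1}$ we have $G(0,\xi)=F(V(0,\xi))$ and $G(\xi,0)=F\big(\int V(\eta,0)\,d\sigma(\eta)\big)$. Lemma \ref{meanvalue} finishes the proof.
\end{proof}

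\subsection{The cube and the spheres}
The next statement holds for vector-valued functions, and $U$ need not be radial.

\begin{proposition}\label{abstract}
Assume \eqref{concave}, and let $U\in C^2(\C^d;J)$ satisfy \eqref{Ucond} for all $\zeta,b\in\C^d$. Then for $n\le3$, $k\ge1$ and every polynomial $f:(\Sp^{n-1})^k\to\C^d$,
\[
\E F(U(T_zf))\le F(\E U(f)).
\]
\end{proposition}

\begin{proof}
Each component of $f$ is a finite sum of products $Y_1(\xi_1)\cdots Y_k(\xi_k)$ of homogeneous harmonic polynomials. This representation extends $f$ to a holomorphic polynomial on $(\C^n)^k$, which is annihilated by the Laplacian in each of its $k$ vector variables. By homogeneity, $T_zf(\xi)=f(z\xi_1,\dots,z\xi_k)$. For $0\le j\le k$ put
\[
C_j=\E_{\xi_{j+1},\dots,\xi_k}F\Big(\E_{\xi_1,\dots,\xi_j}U\big(f(\xi_1,\dots,\xi_j,z\xi_{j+1},\dots,z\xi_k)\big)\Big).
\]
The claim is that $C_0\le C_k$. We show that $C_{j-1}\le C_j$ for each $j\ge1$.

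Fix all the variables except $\xi_j$, and let
\[
g(u,x)=f(\xi_1,\dots,\xi_{j-1},u+zx,z\xi_{j+1},\dots,z\xi_k),\qquad g_l=\partial_{u_l}g .
\]
Then $\partial_{x_l}g=zg_l$ and $\Delta_ug=\Delta_xg=0$. The chain rule and \eqref{Ucond} give
\begin{align*}
\Box\,(U\circ g)&=\sum_{l=1}^n\Big(D^2U(g)[g_l,g_l]-D^2U(g)[zg_l,zg_l]\Big)\\
&\ge\psi(U\circ g)\sum_{l=1}^n\big(DU(g)[zg_l]\big)^2=\psi(U\circ g)\,|\nabla_x(U\circ g)|^2 .
\end{align*}
So $U\circ g\in\mathcal S$. By Lemma \ref{nonlinear}(i), $V=\E_{\xi_1,\dots,\xi_{j-1}}U\circ g$ also belongs to $\mathcal S$. Apply Lemma \ref{nonlinear}(ii) to $V$ and integrate in $\xi_{j+1},\dots,\xi_k$. The result is $C_{j-1}\le C_j$.
\end{proof}

Under the hypotheses of Theorem \ref{main}, Lemma \ref{hessian} and Proposition \ref{abstract} give
\[
\E Q\big(\sqrt{|T_zf|^2+\lambda}\big)\le F\Big(\E P\big(\sqrt{|f|^2+\lambda}\big)\Big).
\]
The functions $f$ and $T_zf$ are bounded, so we may let $\lambda\to0$. This proves \eqref{global} on $(\Sp^{n-1})^k$ for $n=1,2,3$.

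\subsection{Gauss space}
Write a point of the cube $\{-1,1\}^{mk}$ as $\varepsilon=(\varepsilon^1,\dots,\varepsilon^k)$ with $\varepsilon^j\in\{-1,1\}^m$. Let $S(\varepsilon)\in\R^k$ have the coordinates $S_j=m^{-1/2}\sum_{l=1}^m\varepsilon^j_l$. As $m\to\infty$, $S$ converges in law to a standard Gaussian vector, and each of its moments stays bounded.

\smallskip
\emph{Nonreal $z$.} In this case the growth of $P$ is controlled automatically. Indeed, \eqref{concave}, \eqref{LK} and $\D_t(i)\ge0$ give
\[
K(t)\le L(t)\le1+\frac{1-|z|^2}{(\Im z)^2},
\]
so $P$ grows at most polynomially.

We now follow \cite{Be75}. Let $e_\ell$ be the elementary symmetric polynomials on $\{-1,1\}^m$, and let $\varphi_\ell=\ell!\,m^{-\ell/2}e_\ell$. The identity $e_1e_\ell=(\ell+1)e_{\ell+1}+(m-\ell+1)e_{\ell-1}$ becomes
\[
\varphi_{\ell+1}=\varphi_1\varphi_\ell-\ell\Big(1-\frac{\ell-1}m\Big)\varphi_{\ell-1}.
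\]
Comparing with the recurrence of the Hermite polynomials, we see that $\varphi_\ell(\varepsilon^j)$ is a polynomial of degree $\ell$ in $S_j$ whose coefficients tend to those of $H_\ell$. Also $T_z\varphi_\ell=z^\ell\varphi_\ell$.

Given $f=\sum_\alpha c_\alpha\prod_jH_{\alpha_j}(x_j)$, put $f_m=\sum_\alpha c_\alpha\prod_j\varphi_{\alpha_j}(\varepsilon^j)$. Then $f_m\to f$ and $T_zf_m\to T_zf$ in law, and each moment of $f_m$ stays bounded. Hence $\E P(|f_m|)\to\E P(|f|)$. Fatou's lemma and the inequality on the cube yield
\[
\E Q(|T_zf|)\le\liminf_{m\to\infty}\E Q(|T_zf_m|)\le\lim_{m\to\infty}F(\E P(|f_m|))=F(\E P(|f|)).
\]

\smallskip
\emph{Real $z=r$.} Here $P$ may grow arbitrarily fast, and we use the positivity of
\[
T_rg(x)=\int_{\R^k}g\big(rx+\sqrt{1-r^2}\,y\big)\,d\gamma(y).
\]

\begin{lemma}\label{clt}
Let $P,Q$ be admissible and $r\in[-1,1]$. If \eqref{global} holds with $z=r$ on every cube, then $M_Q(T_rg)\le M_P(g)$ for every bounded Lipschitz function $g\ge0$ on the Gauss space $\R^k$.
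\end{lemma}

\begin{proof}
Let $\eta$ be a vector of $mk$ independent signs, each with mean $r$, and let $\varepsilon\eta$ be the coordinatewise product. Then $T_r(g\circ S)(\varepsilon)=\E_\eta\, g(S(\varepsilon\eta))$. Write $S(\varepsilon\eta)=rS(\varepsilon)+Z_\varepsilon$. The $k$ coordinates of $Z_\varepsilon$ are independent. Each is a sum of independent centered variables bounded by $2/\sqrt m$, with total variance $1-r^2$.

By Lindeberg's theorem, the law of $Z_\varepsilon$ tends to $N(0,(1-r^2)I)$ in the bounded Lipschitz metric along every sequence $\varepsilon=\varepsilon(m)$, and hence uniformly in $\varepsilon$. Thus
\[
\max_\varepsilon\big|T_r(g\circ S)(\varepsilon)-(T_rg)(S(\varepsilon))\big|\to0 .
\]
Apply \eqref{global} to $g\circ S$ and let $m\to\infty$. The passage to the limit is justified because $g$ and $T_rg$ are bounded and continuous.
\end{proof}

Given a polynomial $f$, choose compactly supported Lipschitz functions $0\le g_N\uparrow|f|$. Then $M_Q(T_rg_N)\le M_P(g_N)\le M_P(f)$ and $T_rg_N\uparrow T_r|f|\ge|T_rf|$. Monotone convergence gives \eqref{global}. This completes the proof of the direct part of Theorem \ref{main}.

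\section{Necessity of the local condition \eqref{local}}\label{necessity}

The assumption \eqref{concave} is not used in this section. Let $X$ be the first coordinate function on $\Omega$, and let $\kappa_j=\E X^j$. The law of $X$ is symmetric, and $T_zX=zX$. Fix $t>0$ and $w\in\C$, and take $f=t(1+\delta wX)$ with $\delta\to0$.

The function $s\mapsto P(t|1+sw|)$ is $C^2$ near $0$. By \eqref{HessU}, which is valid with $\lambda=0$ at $\zeta=t$, its second derivative at $0$ is $tP'(t)\big((K(t)-1)(\Re w)^2+|w|^2\big)$. Its second order Taylor remainder $R$ satisfies $R(s)=o(s^2)$.

We claim that $\E R(\delta X)=o(\delta^2)$. On a sphere this is clear, since $X$ is bounded. In the Gaussian case the bound on $P$ gives $|R(s)|\le C's^2e^{C's^2}$, and dominated convergence applies. Therefore
\begin{equation}\label{second}
M_P(f)=t+\frac{t\kappa_2\delta^2}2\Big((K(t)-1)(\Re w)^2+|w|^2\Big)+o(\delta^2).
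\end{equation}
For $Q$ we need only a lower bound. Since $Q\ge0$, the corresponding remainder is at least $-C's^2$ on all of $\R$, and Fatou's lemma gives
\[
M_Q(T_zf)\ge t+\frac{t\kappa_2\delta^2}2\Big((L(t)-1)(\Re (zw))^2+|zw|^2\Big)+o(\delta^2).
\]
So \eqref{global} implies $\D_t(w)\ge0$, which is \eqref{local} by Lemma \ref{hessian}. Theorem \ref{main} is proved.

\section{Necessity of the concavity assumption \eqref{concave}}

\subsection{The proof of Theorem \ref{sharp}(a)}
By Section \ref{necessity}, only the direct part needs a proof, so assume \eqref{form}. Let $p,q>0$. If $K\ge p-1$, then $s\mapsto P(s^{1/p})$ is convex, and Jensen's inequality gives $\|f\|_p\le M_P(f)$. In the same way, $L\le q-1$ implies $M_Q(f)\le\|f\|_q$.

Let $z=ir$ with $0<|r|\le1$. The inequalities $\D_t(1)\ge0$ and $\D_t(i)\ge0$ say that $K\ge r^2$ and $L\le r^{-2}$. The exponents $p=1+r^2$ and $q=1+r^{-2}$ satisfy \eqref{weissler}. By Theorem \ref{main} for powers,
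\[
M_Q(T_zf)\le\|T_zf\|_q\le\|f\|_p\le M_P(f).
\]
If $z=0$, then $K\ge0$ and $M_Q(T_0f)=|\E f|\le\|f\|_1\le M_P(f)$.

Let $|z|=1$ and $z\ne\pm1$. Taking $w=i\bar z$ and $w=i$ in \eqref{form} gives $K\ge1\ge L$. Since $T_z$ is an isometry of $L^2$, the chain above holds with $p=q=2$.

Finally let $z=\pm1$. Then $\D_t(1)\ge0$ gives $L\le K$, so $F$ is concave by \eqref{LK}. Since $T_zf(\xi)=f(\pm\xi)$, inequality \eqref{global} is Jensen's inequality for $F$.

\subsection{The proof of Theorem \ref{sharp}(b)}
Now $|z|<1$ and $a:=|\Re z|\in(0,1)$. We perturb the pair $P_0(t)=t^p/p$, $Q_0(t)=t^2/2$, where $p=1+|z|^2$.

Fix a smooth function $\chi_0:\R\to[0,1]$ which is supported in $(-\frac12,\frac12)$ and equals $s^2/2$ near $s=0$. For $N\ge1$ put
\[
\chi(t)=\chi_0\big(\sqrt N(t-1)\big),\qquad \tau=(1-a)(1-|z|^2).
\]
Define $P$ and $Q$ by $P(0)=Q(0)=0$, $P'(1)=Q'(1)=1$ and
\[
K(t)=|z|^2-\tau a^3\chi(t),\qquad L(t)=1-\tau\chi(t).
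\]
Then $K\ge a^2-a^3>0$ and $L-K\ge1-|z|^2-\tau>0$, so $P''>0$ and $F''>0$. On each of the intervals $[0,\frac12]$ and $[\frac32,\infty)$, the functions $P$ and $Q$ are affine images of $P_0$ and $Q_0$. Hence they are admissible and satisfy the growth assumption of Theorem A.

Let us check the local condition. We have
\[
\D_t(w)=(1-|z|^2)(\Im w)^2+\tau\chi(t)\big((\Re (zw))^2-a^3(\Re w)^2\big).
\]
Since $a|\Re w|\le|\Re (zw)|+|\Im w|$, the Cauchy--Schwarz inequality gives
\[
a^2(\Re w)^2\le\frac{(\Re (zw))^2}a+\frac{(\Im w)^2}{1-a}.
\]
Therefore $\D_t(w)\ge\big(1-|z|^2-\frac{\tau a}{1-a}\big)(\Im w)^2\ge0$.

It remains to violate \eqref{global}. Integrating the definitions of $K$ and $L$, we find constants $c_1,c_2$ such that
\begin{align*}
P(t)&=P_0(t)+c_1-\frac{\tau a^3N}{24}(t-1)^4+O_N(|t-1|^5),\\
Q(t)&=Q_0(t)+c_2-\frac{\tau N}{24}(t-1)^4+O_N(|t-1|^5).
\end{align*}
The error bounds hold on all of $[0,\infty)$, because $P$ and $Q$ grow at most quadratically. Take $f=1+\delta X$, with $X$ as in Section \ref{necessity}. Then
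\[
|f|-1=\delta X+O(\delta^2X^2),\qquad |T_zf|-1=\delta X\,\Re z+O(\delta^2X^2).
\]
By \eqref{second}, which now applies to both $P$ and $Q$, the means $M_P(f)$ and $M_Q(T_zf)$ are $1+O_N(\delta^2)$. Insert the expansion of $P$ in both sides of $P(M_P(f))=\E P(|f|)$, and do the same for $Q$. Since $P_0'(1)=Q_0'(1)=1$, we get
\begin{align*}
M_P(f)&=\|f\|_p-\frac{\tau a^3N\kappa_4}{24}\delta^4+O_N(\delta^5),\\
M_Q(T_zf)&=\|T_zf\|_2-\frac{\tau a^4N\kappa_4}{24}\delta^4+O_N(\delta^5).
\end{align*}
By the symmetry of $X$, both $\|f\|_p$ and $\|T_zf\|_2$ equal $1+\frac12\kappa_2|z|^2\delta^2+O(\delta^4)$, and neither depends on $N$. Thus, with $C$ independent of $N$,
\[
M_P(f)-M_Q(T_zf)\le\Big(C-\frac{\tau\kappa_4(a^3-a^4)}{24}N\Big)\delta^4+O_N(\delta^5).
\]
Choose $N$ so large that the coefficient of $\delta^4$ is negative for all four spaces, and then take $\delta>0$ small. This proves Theorem \ref{sharp}.

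\subsection{The converse in Corollary \ref{hariya}}\label{converse}
By Lemma \ref{clt}, $M_Q(T_rg)\le M_P(g)$ for all bounded Lipschitz $g\ge0$ on $(\R,\gamma)$. We use nothing else, so the argument also shows that for $P\in C^4$ the concavity hypothesis in Hariya's Gaussian theorem is necessary.

Fix $t>0$ and $c\in\R$, and let $Y=\delta H_1+c\delta^2H_2$. Then
\[
\E Y=0,\quad \E Y^2=\delta^2+2c^2\delta^4,\quad \E Y^3=6c\delta^4+O(\delta^6),\quad \E Y^4=3\delta^4+O(\delta^6),
\]
and $\E Y^6=O(\delta^6)$. Let $\widetilde Y$ be the truncation of $Y$ to $[-t/2,t/2]$, and let $g=t+\widetilde Y$. The $L^6$ norms of $Y-\widetilde Y$ and of $T_rY-T_r\widetilde Y$ decay faster than any power of $\delta$, so the truncation does not affect the expansions below.

Put $\theta=P''/P'$. Then $P'''/P'=\theta'+\theta^2$ and $P''''/P'=\theta''+3\theta\theta'+\theta^3$. Taylor's formula for $P$ and $P^{-1}$ gives, with $\theta$ and its derivatives evaluated at $t$,
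\[
M_P(g)=t+\frac\theta2\delta^2+\Big(\theta c^2+(\theta'+\theta^2)c+\frac{\theta''+3\theta\theta'}8\Big)\delta^4+o(\delta^4).
\]
The expansion of $M_Q(T_rg)$ is obtained by replacing $\theta$ with $\theta/r^2$ and $\delta$ with $r\delta$. Subtracting,
\[
0\le M_P(g)-M_Q(T_rg)=(1-r^2)\Big(\theta c^2+\theta'c+\frac{\theta''}8\Big)\delta^4+o(\delta^4).
\]
Since $c$ is arbitrary, $2(\theta')^2\le\theta\theta''$. This means that $(1/\theta)''\le0$, so $P'/P''$ is concave. \qed

\begin{thebibliography}{99}

\bibitem{As} L.~\'Asgeirsson, \emph{\"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2.~Ordnung mit konstanten Koeffizienten}, Math. Ann. \textbf{113} (1937), 321--346.

\bibitem{Be75} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Be92} W.~Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$}, Proc. Natl. Acad. Sci. USA \textbf{89} (1992), 4816--4819.

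\bibitem{BB} J.~Bennett and N.~Bez, \emph{Generating monotone quantities for the heat equation}, arXiv:1509.01949.

\bibitem{Bo} A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{Ep} J.~B.~Epperson, \emph{The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel}, J. Funct. Anal. \textbf{87} (1989), 1--30.

\bibitem{Gr} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Ha} Y.~Hariya, \emph{A unification of hypercontractivities of the Ornstein--Uhlenbeck semigroup and its connection with $\Phi$-entropy inequalities}, J. Funct. Anal. \textbf{275} (2018), 2647--2683.

\bibitem{HI} Y.~C.~Huang and P.~Ivanisvili, \emph{The missing two-point inequality in Weissler's conjecture}, arXiv:2607.19769.

\bibitem{IK} P.~Ivanisvili and P.~Kalantzopoulos, \emph{$(P,Q)$ complex hypercontractivity}, arXiv:2407.18053.

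\bibitem{IK2} P.~Ivanisvili and P.~Kalantzopoulos, \emph{Multiversion of the Hausdorff--Young inequality}, arXiv:2506.08494.

\bibitem{IN} P.~Ivanisvili and F.~Nazarov, \emph{On Weissler's conjecture on the Hamming cube I}, Int. Math. Res. Not. IMRN (2022).

\bibitem{IV} P.~Ivanisvili and A.~Volberg, \emph{From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity}, arXiv:1709.08095.

\bibitem{Ja83} S.~Janson, \emph{On hypercontractivity for multipliers on orthogonal polynomials}, Ark. Mat. \textbf{21} (1983), 97--110.

\bibitem{Ja97} S.~Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.

\bibitem{Li} E.~H.~Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem{Ne} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem{We79} F.~B.~Weissler, \emph{Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup}, J. Funct. Anal. \textbf{32} (1979), 102--121.

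\bibitem{We80} F.~B.~Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\bibitem{Wu} D.~Wu, \emph{The two-point inequality for $p>q$}, arXiv:2611.00835.

\end{thebibliography}

\end{document}
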